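\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vc}[1]{{\bf #1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vU}{\vc{U}}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\px}{\partial_{x_1}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\intO}[1]{\int_{\Omega} #1 \dx}

\title{A short proof of uniqueness of rarefaction waves for the full
multidimensional Euler system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Planar rarefaction waves are known to be unique among bounded entropy
solutions of the full Euler system in several space dimensions. We give a short
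proof of this theorem, in the form stated by Feireisl, Kreml and Vasseur. The
relative energy we use contains no entropy term. It satisfies an exact identity
that follows from the conservation laws alone. Once the minimum principle for
the entropy is known, the inequality between the arithmetic and geometric means
gives the sign of both the relative energy and its production.
\end{abstract}

\section{Introduction}
\label{i}

Convex integration has shown that the entropy inequality need not select a
unique weak solution of the equations of gas dynamics in more than one space
dimension. Planar Riemann data that generate a shock already provide
counterexamples, see Chiodaroli, De Lellis and Kreml \cite{CDK} for the
isentropic system and Klingenberg et al.\ \cite{KKMM} for the full one.
Rarefaction waves, by contrast, are unique. This note gives a simple reason why.

The density $\vr$, the temperature $\vt$ and the velocity $\vu$ of an ideal gas
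with specific heat $c_v>0$ obey the \emph{Euler system}
\begin{gather}
\partial_t \vr + \Div(\vr\vu) = 0, \label{i1}\\
\partial_t(\vr\vu) + \Div(\vr\vu\otimes\vu) + \Grad p = 0, \label{i2}\\
\partial_t e + \Div\big[(e+p)\vu\big] = 0, \label{i3}\\
\partial_t(\vr s) + \Div(\vr s\vu) \geq 0, \label{i4}
\end{gather}
where the pressure, the total energy and the specific entropy are
\[
p=\vr\vt,\qquad e=\frac12\vr|\vu|^2+c_v p,\qquad
s=s(\vr,\vt)=\log\left(\frac{\vt^{c_v}}{\vr}\right).
\]
We work in $\Omega=\mathbb{R}\times\mathcal{T}^1$, where
$\mathcal{T}^1=\mathbb{R}/\mathbb{Z}$, and prescribe the Riemann data
\begin{equation}\label{i5}
[\vr,\vt,u^1,u^2](0,x)=
\begin{cases}
W_L=[R_L,\Theta_L,U_L,0] & \text{for } x_1\leq 0,\\
W_R=[R_R,\Theta_R,U_R,0] & \text{for } x_1>0.
\end{cases}
\end{equation}
We are interested in data whose self-similar 1-D solution $[R,\Theta,U]$
consists of constant states and rarefaction waves. Its entropy is then a
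constant $S$.

Uniqueness proofs for such solutions rest on the relative entropy method of
Dafermos \cite{Daf} and DiPerna \cite{DiP}. In one dimension, see Chen
\cite{Chen} and Chen and Frid \cite{ChFr}. The multidimensional problem was
treated by Chen and Chen \cite{ChCh}, and later by Feireisl and Kreml \cite{FK}
for the isentropic system and by Feireisl, Kreml and Vasseur \cite{FKV} for the
full system.

The proof in \cite{FKV} starts from the relative energy inequality of Feireisl
and Novotn\'y \cite{FeNo}, which is based on the ballistic free energy. The later
works of Ghoshal and Jana \cite{GJ} on dissipative solutions and of Feireisl and
Neves \cite{FeNe} on the vanishing dissipation limit use the same functional. It
requires testing the entropy inequality with $\Theta$, which produces the cross
term
\[
\vr\,(s-S)(u^1-U)\,\px\Theta .
\]
This term has no sign and is of order $1/t$. In \cite{FKV} it is absorbed by
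means of Young's inequality, the exact value of $|\px\Theta/\px U|$, and the
global maximization of a transcendental function of two variables.

We remove the term $-\Theta\vr(s-S)$ from the functional, so that the cross term
never appears and none of these steps is needed. What remains is \emph{affine}
in the conserved quantities $[\vr,\vr\vu,e]$, and its balance law is just a
linear combination of the equations. It is no longer non-negative on the whole
state space. It is non-negative on the set $\{s\geq S\}$, however, and the
solution never leaves this set.

The ingredients have the following origins. The minimum principle $s\geq S$ is
due to Tadmor \cite{Tad} and is also used in \cite{FKV}. When $s\equiv S$, our
functional and the computation of its production reduce to the isentropic ones
of \cite{FK}. When $s>S$, the excess of the pressure over its isentropic value
acts like the internal energy defect of a dissipative solution of the isentropic
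system, see \cite{BFH}, \cite{FGJ}. The description of the set $\{s\geq S\}$ by
affine inequalities is used in numerical analysis by Wu and Shu \cite{WS}. No
result of these papers is assumed below. The full texts of \cite{Chen},
\cite{ChCh} were not available to us, so the comparison above does not extend to
their proofs, and we cannot exclude an overlap with them.

Section \ref{m} contains the definitions and the statement of the theorem. The
relative energy identity is derived in Section \ref{r}, and the theorem is
proved in Section \ref{p}.

\section{Weak solutions, main result}
\label{m}

The hypotheses are those of \cite{FKV}. The solutions are bounded measurable
functions such that
\begin{equation}\label{m1}
0<\vr\leq\Ov{\vr},\quad 0<\vt\leq\Ov{\vt},\quad |s|<\Ov{s},\quad |\vu|<\Ov{u}
\quad\text{a.e. in }(0,T)\times\Omega,
\end{equation}
and $W=[\vr,\vt,u^1,u^2]$ satisfies the far field conditions
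\begin{equation}\label{m2}
\lim_{x_1\to-\infty}\int_0^T\!\!\int_{\mathcal{T}^1}|W-W_L|\,{\rm d}x_2\dt
=\lim_{x_1\to\infty}\int_0^T\!\!\int_{\mathcal{T}^1}|W-W_R|\,{\rm d}x_2\dt=0 .
\end{equation}

\subsection{Weak formulation}

A trio $[\vr,\vt,\vu]$ in the class \eqref{m1} is a \emph{weak solution} of
\eqref{i1}--\eqref{i5} if the following relations hold for all $\tau\in[0,T]$
and $\varphi\in C^1_c([0,T]\times\Omega)$, the values at $t=0$ being given by
\eqref{i5}.

\begin{itemize}
\item {\bf Conservation laws:} For each scalar equation
$\partial_t a+\Div\vc{f}=0$ in \eqref{i1}--\eqref{i3},
\begin{equation}\label{m3}
\left[\intO{a\varphi}\right]_{t=0}^{t=\tau}
=\int_0^\tau\intO{\big(a\,\partial_t\varphi+\vc{f}\cdot\Grad\varphi\big)}\dt .
\end{equation}

\item {\bf Entropy inequality:} If $\varphi\geq0$ and $b\in C^1(\mathbb{R})$,
$b'\geq0$, then
\begin{equation}\label{m4}
\left[\intO{\vr\, b(s)\varphi}\right]_{t=0}^{t=\tau}
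\geq\int_0^\tau\intO{\vr\, b(s)\big(\partial_t\varphi+\vu\cdot\Grad\varphi\big)}\dt .
\end{equation}
\end{itemize}

By mollification, \eqref{m3} and \eqref{m4} remain valid for compactly supported
Lipschitz functions $\varphi$.

\subsection{Shock-free Riemann solutions}
\label{RS}

A \emph{shock-free Riemann solution} is a trio of Lipschitz functions $R>0$,
$\Theta>0$, $U$ of the variable $\xi=x_1/t$ with the following properties, cf.\
\cite{ChHs}. For some $A>0$, it equals $[R_L,\Theta_L,U_L]$ for $\xi\leq-A$ and
$[R_R,\Theta_R,U_R]$ for $\xi\geq A$. Its entropy $S=s(R,\Theta)$ is constant,
and
\begin{equation}\label{m5}
\partial_tR+\px(RU)=0,\qquad R\,(\partial_tU+U\px U)+\px(R\Theta)=0
\quad\text{a.e. for } t>0.
\end{equation}

We write $\vU=[U,0]$ and denote the enthalpy and the pressure of the wave by
\[
H=(c_v+1)\Theta,\qquad P=R\Theta=\exp(-S)\,\Theta^{c_v+1}.
\]
Since $H$ is a constant multiple of $R^{1/c_v}$ and ${\rm d}P=R\,{\rm d}H$, the
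equations \eqref{m5} give
\begin{align}
\partial_tU+U\px U&=-\px H, \label{m6}\\
\partial_tH+U\px H&=-\frac{H}{c_v}\,\px U, \label{m7}\\
\partial_tP+\px(PU)&=-\frac{P}{c_v}\,\px U. \label{m8}
\end{align}

\subsection{Uniqueness of the Riemann solution}

The following is Theorem 2.1 of \cite{FKV}.

\begin{Theorem}\label{Tm1}
Assume that the data \eqref{i5} generate a shock-free Riemann solution
$[R,\Theta,U]$. Then every weak solution of \eqref{i1}--\eqref{i5} that obeys the
far field conditions \eqref{m2} satisfies
\[
\vr=R,\quad\vt=\Theta,\quad\vu=[U,0]\quad\text{a.e. in }(0,T)\times\Omega.
\]
\end{Theorem}

\section{Relative energy}
\label{r}

We define the relative energy $E$, its internal part $D$ and its flux $\vc{Q}$ by
\begin{gather*}
E=\frac12\vr|\vu-\vU|^2+D,\qquad D=c_vp-H\vr+P,\\
\vc{Q}=E\vu+(p-P)(\vu-\vU).
\end{gather*}
The next identity makes no use of the entropy inequality.

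\begin{Proposition}\label{Pr1}
Let $[\vr,\vt,\vu]$ be a weak solution, and let $U,H,P$ be Lipschitz functions
of $(t,x_1)\in[0,T]\times\mathbb{R}$ satisfying \eqref{m6}--\eqref{m8} a.e. Then
\begin{multline}\label{r1}
\left[\intO{E\chi}\right]_{t=0}^{t=\tau}
+\int_0^\tau\intO{\chi\left(\vr(u^1-U)^2+\frac{D}{c_v}\right)\px U}\dt\\
=\int_0^\tau\intO{\vc{Q}\cdot\Grad\chi}\dt
\end{multline}
for all $\tau\in[0,T]$ and all compactly supported Lipschitz functions
$\chi=\chi(x)$.
\end{Proposition}

\begin{proof}
With $B=\frac12U^2-H$ we have
\begin{align*}
E&=e-U\vr u^1+B\vr+P,\\
\vc{Q}&=(e+p)\vu-U\big(\vr u^1\vu+[p,0]\big)+B\vr\vu+P\vU .
\end{align*}
Accordingly, we test the energy equation with $\chi$, the first component of the
momentum equation with $-U\chi$, the equation of continuity with $B\chi$, and
\eqref{m8} with $\chi$, and add the results. The terms at $t=0$ and $t=\tau$
give the first term of \eqref{r1}, and the terms containing $\Grad\chi$ give its
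right-hand side. Writing $v=u^1-U$ and $\dot f=\partial_tf+u^1\px f$, we find
that the remaining integrand on the right is $\chi$ times
\begin{equation}\label{r2}
-\vr u^1\dot U-p\,\px U+\vr\dot B-\frac{P}{c_v}\px U
=-\vr\big(v\dot U+\dot H\big)-\left(p+\frac{P}{c_v}\right)\px U .
\end{equation}
By \eqref{m6} and \eqref{m7},
\[
\dot U=v\,\px U-\px H,\qquad \dot H=v\,\px H-\frac{H}{c_v}\px U,
\]
so $v\dot U+\dot H=(v^2-H/c_v)\,\px U$. Hence \eqref{r2} equals
$-(\vr v^2+D/c_v)\,\px U$.
\end{proof}

\section{The proof of Theorem \ref{Tm1}}
\label{p}

In view of \eqref{r1}, we need the two signs $\px U\geq0$ and $D\geq0$. We
localize with the cut-off functions
\[
\chi_n(x)=\min\big\{1,(n+1-|x_1|)^+\big\}\nearrow 1 .
\]
Let $\vc{q}$ be a bounded vector field which, far to the left and far to the
right, is a $C^1$ function of $W$ vanishing at $W_L$ and at $W_R$, respectively.
In these two regions $|\vc{q}|\leq C|W-W_L|$ and $|\vc{q}|\leq C|W-W_R|$,
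respectively, so \eqref{m2} yields
\begin{equation}\label{p1}
\int_0^T\intO{|\vc{q}\cdot\Grad\chi_n|}\dt\to0\quad\text{as }n\to\infty .
\end{equation}

\subsection{The slope of rarefaction waves}

It is classical that
\begin{equation}\label{p2}
\px U\geq0 .
\end{equation}
For completeness, here is the argument. With $w=U-\xi$, the equations
\eqref{m6}, \eqref{m7} read $wU'=-H'$ and $c_vwH'=-HU'$. Thus $c_vw^2=H>0$ a.e.\
on the set $\{U'\neq0\}$. Two Lipschitz functions have the same derivative a.e.\
where they coincide, so $2c_vw(U'-1)=H'=-wU'$ a.e.\ on this set. This means that
$U'=2c_v/(2c_v+1)>0$ there.

\subsection{Positivity of the relative energy}

We take $\varphi=\chi_n$ and $b(s)=-[(S-s)^+]^2$ in \eqref{m4}. The term at
$t=0$ vanishes, and \eqref{p1} applies to $\vc{q}=\vr\, b(s)\vu$. Letting
$n\to\infty$ we get $\intO{\vr\,[(S-s)^+]^2(\tau,x)}\leq0$ for a.a.\ $\tau$.
This is the minimum principle:
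\[
s\geq S\quad\text{a.e. in }(0,T)\times\Omega .
\]

Since $p^{c_v}=\exp(s)\,\vr^{c_v+1}$ and $P=\exp(-S)\,\Theta^{c_v+1}$, the
inequality between the weighted arithmetic and geometric means gives
\begin{equation}\label{p3}
\frac{c_vp+P}{c_v+1}\ \geq\ \big(p^{c_v}P\big)^{\frac{1}{c_v+1}}
=\vr\,\Theta\exp\left(\frac{s-S}{c_v+1}\right)\ \geq\ \vr\,\Theta .
\end{equation}
This says exactly that $D\geq0$. If $D=0$, equality holds throughout \eqref{p3}.
Then $p=P=\vr\Theta$, that is, $\vt=\Theta$ and $\vr=R$. Therefore, almost
everywhere,
\begin{equation}\label{p4}
E\geq D\geq0,\qquad\text{and}\qquad
E=0\ \Longrightarrow\ [\vr,\vt,\vu]=[R,\Theta,\vU].
\end{equation}

\subsection{Conclusion}

To avoid the singularity at $t=0$, we evaluate the wave at $\xi=x_1/(t+\delta)$
with $\delta>0$, and denote the corresponding relative energy and flux by
$E_\delta$ and $\vc{Q}_\delta$. The shifted wave is Lipschitz on
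$[0,T]\times\mathbb{R}$, and it satisfies \eqref{m6}--\eqref{m8}, \eqref{p2} and
\eqref{p4}. Hence Proposition \ref{Pr1} applies, and the second term of
\eqref{r1} is non-negative. Moreover, $E_\delta(0,\cdot)$ is bounded uniformly in
$\delta$ and vanishes for $|x_1|>A\delta$. Taking $\chi=\chi_n$ in \eqref{r1} and
integrating in $\tau$, we obtain
\[
\frac1T\int_0^T\intO{E_\delta\chi_n}\dt
\leq C\delta+\int_0^T\intO{|\vc{Q}_\delta\cdot\Grad\chi_n|}\dt .
\]
By \eqref{p1}, the last term tends to zero as $n\to\infty$. We then let
$\delta\to0$. Since $0\leq E_\delta\to E$ a.e., Fatou's lemma gives
\[
\int_0^T\intO{E}\dt=0 .
\]
By \eqref{p4}, this proves Theorem \ref{Tm1}. \qed

\begin{Remark}
The proof is the same in $\mathbb{R}\times\mathcal{T}^{N-1}$ for any $N\geq2$. It
also gives stability. Let a weak solution satisfying \eqref{m1}, \eqref{m2} start
from arbitrary data in the class \eqref{m1} with $s(0,\cdot)\geq S$. The only
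change is that $C\delta$ becomes $C\delta+\intO{E(0,x)}$. Omitting the
integration in $\tau$, we get
\[
\intO{E(\tau,x)}\leq\intO{E(0,x)}\quad\text{for a.a. }\tau\in(0,T).
\]
\end{Remark}

\begin{Remark}
As in \cite{FKV}, the Riemann solution has been taken free of vacuum. If two
rarefaction fans are separated by a vacuum, put $U=\xi$ and $H=P=0$ between
them. Then $U,H,P$ are still Lipschitz in $\xi$ and satisfy
\eqref{m6}--\eqref{m8}, \eqref{p2} and \eqref{p3}, so again $E=0$. This forces
$p=0$ between the fans. Such data therefore admit no weak solution satisfying
\eqref{m1}, \eqref{m2}.
\end{Remark}

\end{document}
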